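# Online Batching with Lookahead: Tight Ratios and a Sharp Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server processes jobs in batches of size at most $C$, and every batch takes time $s$. The scheduler sees arrivals $L$ time units ahead and minimizes total flow-time. For finite $C$, Christou et al. placed the optimal deterministic competitive ratio between $1+\lfloor C/2\rfloor/C$ and $2$. We show that it equals
$$2-\frac1C+\Theta\!\left(\frac{s}{C(L+s)}\right),$$
with absolute constants, and we determine it exactly for $L<s$. For unbounded batches we show that the deterministic and randomized ratios are both $1+\Theta(s/(L+s))$. For Poisson arrivals, the gap to the offline optimum was known to decay exponentially in $L$. We find the exact exponent when the load is close to capacity.

## 1 Introduction

A batching server must repeatedly choose between starting the jobs it has and holding them until more arrive. Christou, Chen, Sharma, Akella, Chawla and Shakkottai [1] asked how much a view of the near future helps with this choice. In their model, a non-preemptive server runs batches of at most $C$ jobs, each lasting time $s$. At time $t$ the scheduler knows all arrivals up to $t+L$, and its cost is the total time that jobs spend in the system.

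Their results leave three gaps.

- **Finite capacity.** For every finite $L$, the competitive ratio is at least $1+\lfloor C/2\rfloor/C$ for deterministic schedulers and at least $1+\lfloor C/2\rfloor\lceil C/2\rceil/C^2$ for randomized ones [1, Theorem 2.7]. Their upper bound is $2$ and uses no lookahead.
- **Unbounded capacity.** A randomized scheduler achieves $1+O(s/L)$, while the lower bound is $1+\Omega(s^2/L^2)$ [1, Theorems 2.5 and 2.6].
- **Poisson arrivals.** The gap to the offline optimum lies between two exponentially decaying functions of $L$, with different exponents [1, Theorems 3.5 and 3.6].

We close the first gap for deterministic schedulers, the second for all schedulers, and the third near saturation.

**Our Results.** The main result concerns adversarial inputs.

**Informal Theorem 1.1 (Adversarial arrivals).** *For every finite $C\ge2$ and every $L\ge0$, the optimal deterministic ratio is $2-1/C+\Theta(s/(C(L+s)))$. For $L<s$ it is exactly $2-\min\{L/s,\,1/(2C-1)\}$ (Theorem 2.6). The optimal randomized ratio lies between $4/3-1/C$ and $3/2$ (Theorem 2.11). For $C=\infty$, both ratios are $1+\Theta(s/(L+s))$ (Theorem 2.5).*

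Thus no finite lookahead improves on the greedy ratio $2$ by as much as $1/C$, and a window of length $s/(2C-1)$ already gives more than half of the possible improvement. For finite $C$, a randomized scheduler without lookahead has a better ratio than every deterministic scheduler with finite lookahead.

**Informal Theorem 1.2 (Poisson arrivals).** *Let arrivals have rate $\lambda$, let $\mu=\lambda s<C$, and put $c=C\ln(C/\mu)-C+\mu$. The gap to the offline optimum decays no faster than $e^{-cL/s}$, up to a polynomial factor. When $\mu$ is close enough to $C$, this exponent is exact. At every load it is correct up to a factor depending only on $C$ (Corollary 3.3).*

**Our Techniques.** The lower bound of [1] forces one wrong decision and then prolongs its effect with full bursts of jobs. We keep the bursts but force many decisions. The adversary repeatedly delays, by a small amount, an unseen job that would complete one of the scheduler's batches. Eventually the scheduler must either keep $C-1$ jobs waiting in every round or start a partial batch just before a burst.

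For the upper bounds, we first replace the release times by the start times that the jobs would have on $C$ parallel machines. This turns the problem into one of bounding average waiting time. Our schedulers commit only to plans that end in a *safe* state, from which a long sequence of full batches costs at most $1-1/C$ waiting per job. They change course when the lookahead shows enough spare capacity to pay for the change.

In the Poisson model, we observe that the best first decision of a saturated period can depend only on the number of jobs in that period modulo $C$. A typical long saturated period is therefore already a hard instance.

### 1.1 Related Work

The closest work is [1]. We reuse its burst construction, its idea of separating optimally scheduled intervals by short ignored ones, its initial tie between starting and waiting in the Poisson lower bound, and its fallback to a simple rule on long cycles.

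Batching for flow-time without lookahead is studied by Gfeller et al. [2] and by Im and Moseley [3]. Lu, Ren and Liu [4] add launch fees and unequal lengths to the uncapacitated model.

Planning optimally between prescribed states is the idea behind Synchronized Fixed Horizon Control, due to Lin, Goel and Wierman [5]. Stretching an input to defeat a finite prediction window appears, for example, in Albers and Quedenfeld [6]. The value of lookahead in heavily loaded queues was studied for admission control by Spencer, Sudan and Xu [7] and by Xu [8].

## 2 The Adversarial Batching Model

We take $s=1$ from now on; in general, replace $L$ by $L/s$. An instance $I$ is a sequence of arrival times $r_1\le\dots\le r_n$. We write $S(I)$ for the expected total flow-time of a scheduler $S$, and $\mathrm{Opt}(I)$ for the offline minimum. Let $\rho_{\det}(C,L)$ and $\rho_{\rm rand}(C,L)$ be the infima of $\sup_I S(I)/\mathrm{Opt}(I)$ over deterministic and randomized $L$-lookahead schedulers. Throughout, $C\ge2$.

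Jobs are interchangeable, so we assume that they start in order of arrival. We describe a batch by a pair $(a,N)$: it starts at time $a$, and jobs $1,\dots,N$ are those started up to and including it. A batch is *full* if it has $C$ jobs.

### 2.1 Structural Properties

Define the *effective release times*
$$e_j=\max\{r_j,\ e_{j-C}+1\},$$
with $e_j=-\infty$ for $j\le0$ and $e_j=+\infty$ for $j>n$. For $C=\infty$, put $e_j=r_j$. The sequence is nondecreasing, and
$$e_{j+C}\ge e_j+1. \tag{1}$$
In particular, a half-open interval of length $1$ contains at most $C$ of the $e_j$.

**Lemma 2.1.** *No feasible schedule starts job $j$ before $e_j$. Let $W$ be the total wait of a schedule, measured from the times $e_j$, and let $W^*$ be its minimum. If $W\le W^*+\beta n$, then the flow-time is at most $(1+\beta)\mathrm{Opt}(I)$.*

*Proof.* Jobs $j-C$ and $j$ lie in different batches, so the first claim follows by induction. The flow-time is $\sum_j(e_j+1-r_j)+W$, and the sum is at least $n$. ∎

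In all upper bounds we treat job $j$ as released at $e_j$. This is legitimate because $e_j\ge r_j$ and $e_j$ depends only on $r_1,\dots,r_j$. So at time $t$ the scheduler knows every $e_j\le t+L$.

**Definition 2.2.** A batch $(a,N)$ is *clean* if $e_{N+1}\ge a$, and it is a *corner* if $a=e_N$. For finite $C$, its *slack* is
$$\sigma(a,N)=\sum_{l=1}^{C}(e_{N+l}-a).$$
It is *safe* if it is clean and has slack at least $1$.

Three properties follow from the definition and (1).

- **(P1)** A full batch that follows $(a,N)$ and starts at $a'$ has total wait $C(a'-a)-\sigma(a,N)$.
- **(P2)** We have $\sigma(a+1,N+C)\ge\sigma(a,N)$, and $(a+1,N+C)$ is clean if $(a,N)$ is.
- **(P3)** Every corner is safe.

Consequently, starting the next full batch as early as possible, at time $\max\{a+1,e_{N+C}\}$, preserves safety.

**Lemma 2.3.** *Start from the empty schedule or from a clean batch, and schedule the remaining jobs with minimum total wait. Then every new batch $(a,N)$ satisfies $a\le e_N+1$.*

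*Proof.* Let $(a^-,N^-)$ be the preceding batch, with $a^-=-\infty$ if there is none. Optimality gives $a=\max\{e_N,a^-+1\}$. If the batch is not full, it also gives $e_{N+1}>a$, since otherwise job $N+1$ could be added. Every batch is therefore clean, by induction using (P2). Hence $a\le\max\{e_N,e_{N^-+1}+1\}\le e_N+1$. ∎

Cut the instance into *pieces* wherever $e_{j+1}-e_j\ge2$. By Lemma 2.3, an optimal schedule for one piece ends by the time the next piece begins. Any schedule restricts to a feasible schedule for each piece. So the optimum is the sum of the optima of the pieces.

### 2.2 Online Algorithms

The *grid* with offset $\theta$ starts a batch, possibly empty, at every time in $\theta+\mathbb Z$. By (1), each job starts at the first grid time at or after its release. It waits less than $1$, and for uniform $\theta\in[0,1)$ it waits $1/2$ in expectation. Lemma 2.1 gives the following; the first bound is already in [1].

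**Proposition 2.4.** *For every $C$, we have $\rho_{\det}(C,0)\le2$ and $\rho_{\rm rand}(C,0)\le3/2$.*

### 2.3 Schedulers with Lookahead

#### 2.3.1 The Uncapacitated Setting

**Theorem 2.5.** *For every $L\ge0$ and for $L\ge4$, respectively,*
$$\rho_{\rm rand}(\infty,L)\ge1+\frac1{10L+24}\qquad\text{and}\qquad\rho_{\det}(\infty,L)\le1+\frac3{\lfloor L/4\rfloor}.$$
*Hence both ratios are $1+\Theta(1/(L+1))$.*

The upper bound derandomizes the RandomShift algorithm of [1] by ignoring the emptiest intervals. The lower bound uses jobs spaced $1/2$ apart, for which the best first decision depends on the parity of their number. The proof is in Appendix A.1.

#### 2.3.2 The Capacitated Setting

**Theorem 2.6 (Main theorem).** *For every finite $C\ge2$ and every $L\ge0$,*
$$\rho_{\det}(C,L)=2-\frac1C+\Theta\!\left(\frac1{C(L+1)}\right),$$
*where the implied constants are absolute. For $L<1$,*
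$$\rho_{\det}(C,L)=2-\min\left\{L,\frac1{2C-1}\right\}.$$

The theorem follows from four lemmas, proved in Appendices A.2–A.5.

**Lemma 2.7 (Lower bounds).** *Let $k=\lfloor L\rfloor+1$. Then $\rho_{\det}(C,L)\ge2-k/(Ck+C-1)$. Also, $\rho_{\det}(C,L)\ge2-L$.*

**Lemma 2.8 (Short lookahead).** *Let $\delta=\min\{L,1/(2C-1)\}$. Some deterministic scheduler achieves $W\le(1-\delta)n$.*

**Lemma 2.9 (Small capacities).** *If $L\ge3000C^2$, some deterministic scheduler achieves $W\le W^*+\big(1-1/C+O(C^2/L)\big)n$.*

**Lemma 2.10 (Large capacities).** *If $C\ge96$ and $L\ge74$, some deterministic scheduler achieves $W\le\big(1-1/C+O(1/(CL))\big)n$.*

*Proof of Theorem 2.6.* The formula for $L<1$ follows from Lemma 2.7 with $k=1$, together with Lemmas 2.8 and 2.1. For general $L$, the lower bound follows from
$$2-\frac{k}{Ck+C-1}=2-\frac1C+\frac{C-1}{C(Ck+C-1)}\ge2-\frac1C+\frac1{2C(L+2)}.$$
For the upper bound, use Proposition 2.4 when $L<3000\cdot96^2$. For larger $L$, apply Lemma 2.1 to Lemma 2.9 if $C<96$, and to Lemma 2.10 otherwise. ∎

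A version of the same idea, forcing many decisions instead of one, improves the randomized lower bound of [1] for every $C\ge4$. The proof is in Appendix A.6.

**Theorem 2.11.** *For every finite $C\ge2$ and every $L\ge0$,*
$$\frac43-\frac1C\ \le\ 1+\frac1C\sum_{i\ge1}2^{-i}\left\lfloor\frac C{2^i}\right\rfloor\ \le\ \rho_{\rm rand}(C,L)\ \le\ \frac32.$$

## 3 The Poisson Batching Model

Fix a finite $C$, and let $I_n$ consist of the first $n$ arrivals of a Poisson process of rate $\mu\in(0,C)$. Define
$$\Delta(L)=\inf_S\ \limsup_{n\to\infty}\frac{\mathbb E[S(I_n)]-\mathbb E[\mathrm{Opt}(I_n)]}{n},$$
where $S$ ranges over $L$-lookahead schedulers. Whenever the long-run rate of $S$ exists, the limit is the rate gap studied in [1]. Put
$$c(\mu)=C\ln(C/\mu)-C+\mu.$$
This is the large-deviation cost, per unit time, of keeping the server saturated. It occurs in [1] within a tail estimate, but the exponent proved there is smaller.

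In the next two theorems $L\ge1$, and the implied constants do not depend on $L$. Both are proved in Appendix B.

**Theorem 3.1.** *For every $\mu\in(0,C)$, we have $\Delta(L)=\Omega\big(L^{-5/2}e^{-c(\mu)L}\big)$.*

**Theorem 3.2.** *Let $z\in(1,C/\mu]$ satisfy $z^{2C}(1-e^{-2\mu z})<1$, and put $\kappa=C\ln z-\mu(z-1)>0$. Then $\Delta(L)=O(Le^{-\kappa L})$.*

**Corollary 3.3.** *If $\mu/C>(1-e^{-2C})^{1/(2C)}$, then as $L\to\infty$,*
$$\Delta(L)=\exp\big(-c(\mu)L+O(\log L)\big).$$
*Moreover, there is $\theta_C>0$, depending only on $C$, such that every $\mu\in(0,C)$ admits a choice of $z$ with $\kappa\ge\theta_C\,c(\mu)$.*

*Proof.* For the first claim take $z=C/\mu$, which gives $\kappa=c(\mu)$.

For the second, let $z_0=(1-e^{-2C})^{-1/(4C)}$. The choice $z=\min\{z_0,C/\mu\}$ is always admissible. It gives $\kappa=c(\mu)$ if $\mu\ge C/z_0$, and $\kappa\ge c(C/z_0)>0$ otherwise. This suffices when $\mu$ is bounded away from $0$.

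For small $\mu$, take $z=\mu^{-1/(2C+2)}$. It is admissible because $2\mu z^{2C+1}\to0$ as $\mu\to0$, and it gives $\kappa/c(\mu)\to1/(2C+2)$. ∎

## 4 Conclusion

With bounded batches, the deterministic ratio tends to $2-1/C$ as the lookahead grows. With unbounded batches it tends to $1$. In both cases the distance to the limit is inversely proportional to the lookahead.

Three questions remain open. For $L\ge1$ we determine the second-order term of Theorem 2.6 only up to an absolute constant. The randomized bounds of Theorem 2.11 do not meet. Finally, the range of loads in which we obtain the exact Poisson exponent is narrow: for $C=2$ it is roughly $\mu/C>0.9954$, and it shrinks exponentially with $C$.

## Appendix A. The Adversarial Batching Model (Omitted Proofs from Section 2)

### A.1 Unbounded Capacity (Theorem 2.5)

**Upper bound.** Let $m=\lfloor L/4\rfloor$. Divide time into blocks of length $2m$, and each block into $m$ half-open intervals of length $2$. In each block, mark an interval with the fewest arrivals. At most $n/m$ jobs arrive in marked intervals. The remaining jobs form groups separated by marked intervals.

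Schedule each group optimally. By Lemma 2.3, a group finishes before the following marked interval ends. The jobs of a marked interval $[b-2,b)$ join the first batch of the next group if that batch starts by $b+1$. Otherwise they form their own batch at time $b$. No batches overlap, and each marked job waits at most $3$.

At time $b$ the whole next block is visible, so the next group is known. The same holds at time $0$ for the first group. The optimal waits of the groups sum to at most $W^*$. Hence $W\le W^*+3n/m$, and Lemma 2.1 applies.

**Lower bound.** Let $I^m$ have one job at each time $0,\frac12,1,\dots,\frac m2$, and one extra job at $\frac m2$. Starting batches at the nonnegative times among $\frac m2,\frac m2-1,\dots$ gives total wait $\frac12\lceil m/2\rceil$.

Call a schedule *wrong* if $m$ is odd and it starts a batch before time $\frac12$, or if $m$ is even and it does not. We claim that a wrong schedule has total wait at least $\frac12\lceil m/2\rceil+\frac12$.

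Round all start times down to multiples of $\frac12$. This preserves feasibility and wrongness, and does not increase the cost. Group the arrival times into $\lceil m/2\rceil$ consecutive pairs, working backwards from $\frac m2$. At most one time in each pair is a start time, so each pair contributes wait at least $\frac12$, not counting the extra job.

- If $m$ is even, the unpaired job at time $0$ waits a further $\frac12$.
- If $m$ is odd and the earlier time of every pair is a start time, the extra job waits a further $\frac12$.
- Otherwise $m$ is odd, and some pair starts a batch at its earlier time while the next pair does not. The later job of the first of these pairs waits at least $1$.

This proves the claim.

Take $m_0=\lceil2L\rceil+1$. Before time $\frac12$, a scheduler cannot distinguish $I^{m_0}$ from $I^{m_0+1}$. On one of them it is wrong with probability at least $\frac12$, and so loses at least $\frac14$ in expectation. For both instances $m\le2L+3$, so $\mathrm{Opt}\le m+2+\frac{m+1}4\le\frac{10L+24}4$. ∎

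### A.2 The Deterministic Lower Bounds (Lemma 2.7)

In this proof, $O(1)$ terms may depend on the scheduler but not on $n$.

**The bound $2-L$.** We adapt the argument of [1, Theorem 2.4]. Assume $L<1$ and fix a small $\epsilon>0$. Release job $i+1$ exactly $L+\epsilon$ after the scheduler starts job $i$. Every job after the first waits at least $1-L-\epsilon$.

From the second job on, arrivals are at least $1$ apart. Offline, one can batch the first two jobs together and serve the rest on arrival, at cost $n+O(1)$. Let $n\to\infty$ and $\epsilon\to0$.

**The main bound.** Put $\eta=k/(Ck+C-1)$, so that
$$(1-1/C)(1+\eta/k)=1-\eta. \tag{2}$$

If we allow empty batches, we may assume that the scheduler always takes as many pending jobs as possible and never idles while $C$ jobs are pending. To see this, simulate the original scheduler. Start the $i$-th batch at the earlier of its original start time and the first moment when the server is free with $C$ jobs pending. By induction, the $i$-th batch starts no later than before, and at least as many jobs have started by then.

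For a batch $(a,N)$, define its *lag* to be $a-N/C$ and its *pattern* to be
$$\beta_{a,N}(j)=a+\lfloor(j-N)/C\rfloor.$$
From one batch to the next, $a$ grows by at least $1$ and $N$ by at most $C$. So neither the lag nor any value of the pattern ever decreases. A non-full batch raises the lag by at least $1/C$.

The adversary keeps an infinite tentative input, initially $r_j=j/C$. Whenever a batch $(a,N)$ starts, it makes the update
$$r_j\leftarrow\max\{r_j,\ \beta_{a,N}(j)+\eta\}\qquad\text{for every }j\text{ with }r_j>a+L.$$
Only unseen jobs change. The sequence stays nondecreasing and keeps the property $r_{j+C}\ge r_j+1$.

This property lets the offline schedule end its batches at the jobs $j$ of any one residue class modulo $C$ and start them at the times $r_j$. Hence $\mathrm{Opt}=n+O(1)$ if, from some point on, the input consists of bursts of $C$ simultaneous jobs.

The lag tends to infinity. This is clear if infinitely many batches are not full. If all batches after $(a,N)$ are full, then for large $i$ job $N+iC$ arrives no earlier than $a+i+\eta$. The lag then rises by at least $\eta$, and the argument repeats.

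Let $(a_0,N_0)$ be the first batch with lag at least $1$. From this batch on, $\beta_{a,N}(j)\ge j/C$ for all $j$. Each update therefore sets $r_j=\beta_{a,N}(j)+\eta$ for every unseen job. The adversary continues as long as the subsequent batches are full.

*Case 1: some subsequent batch is not full.* Let $(a',N')$ be the first such batch and $(a,N)$ its predecessor. The adversary makes no update at or after $(a',N')$, and cuts off the input after a large number $n$ of jobs. All but $O(1)$ jobs have $r_j=\beta_{a,N}(j)+\eta$, so $\mathrm{Opt}=n+O(1)$.

Since $a'\ge a+1$ and $N'\le N+C-1$, each job $j>N'$ starts no earlier than
$$a'+\lceil(j-N')/C\rceil\ge\beta_{a,N}(j)+1.$$
All but $O(1)$ jobs thus wait at least $1-\eta$.

*Case 2: all subsequent batches are full.* Write them as $(a_i,N_0+iC)$. For large $i$, the jobs $N_0+iC,\dots,N_0+iC+C-1$ are always updated together. They form a burst, with final arrival time $T_i$.

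We have $a_i=\max\{T_i,a_{i-1}+1\}$. As the lag is unbounded, $a_i=T_i$ for some large $i$. This then holds for all later $i$, because $T_{i+1}\ge T_i+1$.

At time $a_i=T_i$, burst $i+k$ is tentatively due no earlier than $a_i+k>a_i+L$. It is therefore updated, and
$$T_{i+k}\ge T_i+k+\eta.$$
The last $C-1$ jobs of burst $i$ wait until $T_{i+1}$. Cut off the input after burst $M$, which affects only the last $O(1)$ batches. Then $n=CM+O(1)$ and $\mathrm{Opt}=n+O(1)$. By (2), the scheduler's total wait is at least
$$(C-1)(1+\eta/k)M-O(1)=(1-\eta)n-O(1).$$

In both cases, letting $n\to\infty$ gives ratio at least $2-\eta$. ∎

### A.3 Short Lookahead (Lemma 2.8)

Use the following rule. When the server is free at time $t$ and some job is pending, start a largest possible batch if $C$ jobs are pending or if no job is released in $(t,t+\delta]$. Otherwise wait.

Call a batch *forced* if at least $C$ jobs are pending when its predecessor ends. We label batches as follows.

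- A non-full batch is *spaced*.
- A full unforced batch is *anchored*. Such a batch is a corner.
- A forced batch inherits the label of its predecessor.

By (1), every spaced batch $(a,N)$ has $e_{N+1}\ge a+\delta$. By (P2) and (P3), every anchored batch is safe.

Let $\Phi=(C-1)\delta$ after an anchored batch, and $\Phi=0$ initially and after a spaced batch. It suffices to show that every batch satisfies
$$\text{total wait}+\Phi_{\rm new}-\Phi_{\rm old}\le(1-\delta)\cdot\text{size}. \tag{3}$$

A forced batch leaves $\Phi$ unchanged. If it is spaced, each of its jobs waits at most $1-\delta$. If it is anchored, (P1) bounds its total wait by $C-1\le C(1-\delta)$.

Now take an unforced batch. It has $q\le C-1$ jobs that were pending when its predecessor ended, and $i$ later jobs; for the first batch, $q=0$. When the predecessor ends, the $q$ jobs have waited at most $q(1-\delta)+\Phi_{\rm old}$ in total.

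After that, the server waits with jobs pending only when the next release is within $\delta$. This takes total time at most $i\delta$, during which at most $C-1$ jobs are pending. So the left side of (3) is at most
$$q(1-\delta)+(C-1)i\delta+\Phi_{\rm new}.$$
If $i=0$, the batch is not full and $\Phi_{\rm new}=0$. If $i\ge1$, the last two terms sum to at most $2(C-1)i\delta\le i(1-\delta)$. Either way (3) holds. ∎

### A.4 Small Capacities (Lemma 2.9)

We handle each piece separately and number its jobs from $1$. Consecutive releases are then less than $2$ apart. We regard the start of the piece as a corner at job $0$, with $e_0=-\infty$.

Let $M=120C$, and let $h$ be the largest multiple of $C$ with $2(Mh+C)\le L$. Then $h\ge12C$ and $h=\Omega(L/C)$. At a corner at job $J$ (at time $e_1$ if $J=0$), the scheduler sees either job $J+Mh+C$ or the end of the piece.

**Runs.** From a corner at $u\ge1$, we can serve full batches, each a corner, up to any $v\equiv u\pmod C$. This is feasible by (1). The total wait of this *run* is
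$$\sum_{u<j<v}\big((j-u)\bmod C\big)(e_{j+1}-e_j)\le(C-1)(e_v-e_u). \tag{4}$$

**Bridges.** Suppose the last batch $(a,N)$ has $a\le e_N+1$. A *bridge* to $N'>N$ serves jobs $N+1,\dots,N'$ in batches ending at the indices congruent to $N'$ modulo $C$, each as early as possible. By (1), the batch ending at $j$ starts at
$$\max\{e_j,\ a+\lceil(j-N)/C\rceil\}\le e_j+2.$$
So every job in a bridge waits at most $2C$.

Call an index range $(u,v]$, with $v-u$ a multiple of $C$, *loose* if $e_v-e_u\ge(v-u)/C+3$, and *tight* otherwise. Suppose $(u,v]$ is loose, $u-C<N\le u$, and $v\le N'<v+C$. Then
$$a+\lceil(N'-N)/C\rceil\le e_u+1+(v-u)/C+2\le e_v,$$
so the bridge ends in a corner at $N'$.

**The algorithm.** From a corner at $J$, take the first applicable step.

1. If job $J+h$ exists and $(J,J+h]$ is tight, run to the corner at $J+h$.
2. If the piece has fewer than $J+Mh+C$ jobs, finish it with minimum total wait.
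3. Otherwise, among all continuations ending in a corner at one of the jobs $J+Mh,\dots,J+Mh+C-1$, execute one of minimum total wait.

By Lemma 2.3, each piece finishes by the time the next one begins.

**Analysis.** Fix an optimal schedule $S^*$ for the piece. Call $N$ a *boundary* if a batch of $S^*$ ends at job $N$. Any $C$ consecutive jobs include a boundary. From a corner at a boundary we can follow $S^*$. By Lemma 2.3, we can start a bridge at any later boundary.

The *budget* of a step is the wait of its jobs under $S^*$, plus $1-1/C$ per job.

*Step 1* serves $h$ jobs. By (4), it exceeds its budget by at most $3C$.

*Step 2* exceeds its budget by at most $4Ch$. If fewer than $h$ jobs remain, compare it with a single bridge. Otherwise $(J,J+h]$ is loose, and we can bridge to the first boundary at or after $J+h$ and then follow $S^*$. Either bridge has at most $2h$ jobs. If $J=0$, the step is optimal and does not exceed its budget at all.

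*Step 3* is at least $4Ch$ under budget. To show this, split $(J,J+Mh]$ into $M$ parts of $h$ jobs each. The first part is loose. Let part $p$ be the last loose one, and put $u=J+ph$ and $v=J+Mh$. The parts after $p$ are tight, so
$$e_{v+C-1}-e_u\le Mh/C+3M+2C.$$
Consider the $C$ runs from $u+d$ to $v+d$, for $0\le d<C$. Averaged over $d$, each gap in (4) has coefficient at most $(C-1)/2$. Hence one of these runs has total wait at most
$$\tfrac12(1-1/C)Mh+\tfrac C2(3M+2C)\le\tfrac12(1-1/C)Mh+16Ch.$$

It remains to reach the corner at $u+d$. If $p\le2$, then $(J,u]$ is loose and one bridge suffices. If $p\ge3$, bridge to the first boundary at or after $J+h$, follow $S^*$ to the last boundary at or before $u-h$, and bridge across part $p$.

The bridges contain at most $5h$ jobs, so they cost at most $10Ch$. The jobs on which we follow $S^*$ lie in $(J,v]$, so Step 3 serves them. Step 3 is therefore under budget by at least
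$$\tfrac12(1-1/C)Mh-26Ch\ge30Ch-26Ch=4Ch.$$

Step 2 occurs at most once in a piece. If it occurs with $J>0$, then the piece began with Step 3, because $(0,h]$ is loose. That first step pays for the excess of Step 2. Summing over all steps and pieces gives $W\le W^*+(1-1/C+3C/h)n$. ∎

### A.5 Large Capacities (Lemma 2.10)

Put $k=\lfloor(L-2)/72\rfloor$, $m=12k$ and $w=24/C\le\frac14$. Call a safe batch *rich* if its slack is at least $48$.

The scheduler works in phases. Each phase starts from a safe batch $(a,N)$, possibly empty, and uses only releases up to time $a+6m+2\le a+L$. The first phase starts from the fictitious batch $(e_1-2,0)$, which is rich; it needs no decision before time $e_1$.

At the start of a phase, define
$$b=\#\{j>N:e_j\le a+w\},\qquad\Phi=\begin{cases}0&\text{if }(a,N)\text{ is rich},\\48k&\text{otherwise}.\end{cases}$$
Cleanliness gives $b\le C$. Initially $b=\Phi=0$. The *excess* of a phase is its total wait minus $1-1/C$ per job.

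**Full phases.** If $\sigma(a+k,N+kC)<48$, serve $k$ full batches, each as early as possible. All of them are safe.

If the last one starts at $a+k+X$, its slack is $\sigma(a+k,N+kC)-CX\ge1$. So $CX\le48$. By (P1), the total wait is at most $(C-1)k+CX$, and the excess is at most $48$. By (P2), the starting batch was not rich, so $\Phi$ does not increase.

**Grid phases.** Suppose instead that $\sigma(a+k,N+kC)\ge48$. The $m$ intervals
$$(a+t-1,\ a+t+2],\qquad t=3m+1,\ 3m+4,\ \dots,\ 6m-2,$$
partition $(a+3m,a+6m]$. Let $\nu$ be the number of jobs released in this range.

If the emptiest interval has at most $C/2$ jobs, call the phase *light* and let $t$ be the index of that interval. Otherwise call it *heavy* and let $t=6m+1$.

For a shift $x\in[0,w]$, consider $t$ batches at times $a+x+1,\dots,a+x+t$, each taking as many jobs as possible. Call a job $j>N$ a *core job* if $e_j\le a+t-1$. Every core job is served:

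- after a non-full batch, (1) shows that every later batch empties the queue;
- if all batches are full, then $e_{N+tC+1}\ge a+t$.

*Charging the wait.* Let $g_j(x)\in[0,1)$ be the time from $e_j$ to the next point of $a+x+\mathbb Z$. A job in the initial sequence of full batches is charged the average wait of its batch. Every other job is charged its own wait. We claim that the charge of job $j$ is at most
$$\max\{g_j(x),\,1-w\}, \tag{5}$$
except that some jobs need an additional $2w$, and these additions total at most $\Phi+2wb$.

First consider the initial full batches. By (P1), the $i$-th has average wait
$$1+x-\sigma(a+i-1,\,N+(i-1)C)/C.$$
This is always at most $1+w$. By (P2), it is at most $1-w$ if $i>k$ or if $(a,N)$ is rich. The additions for these batches thus total $0$ if $(a,N)$ is rich, and at most $2wkC=48k$ otherwise.

Next let the first non-full batch be the $i$-th. Its jobs are released no earlier than $a+i-1$, so each waits at most $1+w$. Such a job waits exactly $g_j(x)$ unless $e_j\le a+x+i-1$. In that case (1) gives $e_{j-(i-1)C}\le a+w$, so there are at most $b$ exceptions. In all later batches, job $j$ waits exactly $g_j(x)$. This proves the claim.

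*Choosing the shift.* Call $x$ *bad* if more than $C/2$ jobs are released in $(a+x+t,\ a+x+t+2/C]$. At most $C$ jobs are released in the union of these intervals. Each of them is counted for a set of shifts of measure at most $2/C$. So the bad shifts have measure at most $4/C=w/6$.

The map $x\mapsto g_j(x)$ is a translation modulo $1$. Therefore
$$\int_0^w\big(g_j(x)-(1-w)\big)^+dx\le w^2/2.$$
Averaging over the shifts that are not bad, we can choose one for which the mean of (5) over the core jobs is at most
$$1-w+\frac{w^2/2}{5w/6}=1-\frac{9.6}{C}.$$

The scheduler uses this shift, with one modification. If all $t$ batches are full, it starts each of them as early as possible instead. This does not increase any wait, and the last batch is then safe.

If some batch is not full, the last batch empties the queue and is clean. Since $x$ is not bad, at least $C/2$ of the next $C$ jobs contribute more than $2/C$ each to its slack. So it is safe in this case too. In both cases the last batch starts in $[a+t,a+t+w]$.

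*Accounting.* Let $n_c$ and $n'$ be the numbers of core and non-core jobs served. The excess of the phase is at most
$$-8n_c/C+\Phi+2w(b+n').$$

In a light phase, at least $C/2$ of the next $C$ jobs are released after $a+t+2$. The last batch then has slack at least $C/2\ge48$, so $\Phi_{\rm new}=0$. In a heavy phase, $n_c\ge mC/2$, so $8n_c/C\ge48k\ge\Phi_{\rm new}$. Thus every grid phase satisfies
$$\text{excess}+\Phi_{\rm new}-\Phi\le2w(b+n'). \tag{6}$$

Let $b'$ be the value of $b$ for the next phase. The jobs counted by $n'$ or $b'$ are released in $(a+t-1,\ a+t+2w]$. In a light phase, $n'+b'\le2\nu/m$. In a heavy phase, $n'+b'\le3C\le6\nu/m$.

Each grid phase advances $a$ by more than $3m$. The ranges defining $\nu$ are therefore disjoint, and $\sum\nu\le n$. There are at most $n/(kC)$ full phases. Each has excess at most $48$ and contributes at most $2wC=48$ to the next instance of (6). Summing over all phases,
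$$W-\Big(1-\frac1C\Big)n\le\frac{96n}{kC}+2w\cdot\frac{6n}m=\frac{120\,n}{kC}.\qquad∎$$

### A.6 The Randomized Lower Bound (Theorem 2.11)

The upper bound is Proposition 2.4. The first inequality follows from $\lfloor y\rfloor\ge y-1$. For the middle one, we use Yao's principle and fix a deterministic scheduler.

Let $h=\lfloor\log_2C\rfloor$, and choose $\xi$ uniformly from $\{0,\dots,2^h-1\}$. For $0\le t\le h$, put
$$P_t=\big\{\lfloor iC/2^h\rfloor:\ i\equiv\xi\pmod{2^t}\big\}.$$
These sets are nested and invariant under translation by $C$. Distinct points of $P_t$ are at least $s_t=\lfloor C2^{t-h}\rfloor$ apart. The set $P_h$ is a single residue class modulo $C$. Given $\xi\bmod2^t$, each point of $P_t$ belongs to $P_{t+1}$ with probability $1/2$.

Let $K=C\lceil L+3\rceil$. For $t<h$, stage $t$ consists of jobs $tK+1,\dots,(t+1)K$. Stage $h$ consists of all remaining jobs. A job $j$ in stage $t$ arrives at
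$$r_j=\min\{p\in P_t:p\ge j\}/C.$$
Then $r_{j+C}\ge r_j+1$, and the last stage consists of full bursts. As in Appendix A.2, $\mathrm{Opt}=n+O(1)$.

Let $(a,N)$ be the batch containing the first job of stage $t$. Put $A_t=[N,Ca]$, and let $\ell_t$ be its length. This interval contains the point $Cr_N\in P_t$. From one batch to the next, $a$ grows by at least $1$ and $N$ by at most $C$. So $A_{t+1}$ contains a translate of $A_t$ by a multiple of $C$.

Put $x_t=\min\{\ell_t,s_t\}$. For $t<h$, we claim that
$$\mathbb E x_{t+1}\ge\tfrac12(\mathbb E x_t+s_t).$$
If $\ell_t\ge s_t$, then $x_{t+1}\ge s_t=x_t$. If $\ell_t<s_t$, then $a<tK/C+2$, so the batch starts before stage $t+1$ is visible. This event, and the batch on it, are therefore determined by $\xi\bmod2^t$.

With conditional probability $1/2$, the point $Cr_N$ is not in $P_{t+1}$. Then $A_{t+1}$ contains two distinct points of $P_t$, and $x_{t+1}\ge s_t$. In every case $x_{t+1}\ge x_t$. This proves the claim. Iterating it gives
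$$\mathbb E x_h\ge\sum_{i=1}^h2^{-i}\lfloor C/2^i\rfloor.$$

Finally, let $(a,N)$ be the batch defining $A_h$. A later burst consists of jobs $p-C+1,\dots,p$ and arrives at time $p/C$. Its total wait is at least
$$\sum_{j=p-C+1}^{p}\Big(a+\Big\lceil\frac{j-N}C\Big\rceil-\frac pC\Big)=Ca-N\ge x_h.$$
The expected flow-time is thus at least $n(1+\mathbb E x_h/C)-O(1)$. Let $n\to\infty$. ∎

## Appendix B. The Poisson Batching Model (Omitted Proofs from Section 3)

Let $A_i$ be the number of arrivals in $(i-1,i]$, and put $Z_i=\sum_{l\le i}(A_l-C)$. A scheduler that starts a largest possible batch at every integer time leaves the backlog
$$B_0=0,\qquad B_i=(B_{i-1}+A_i-C)^+.$$
If $B_i=0$, then by Lemma 2.1 every job that arrived by time $i$ has $e_j\le i$. Since $Z$ has negative drift,
$$\Pr[B_i=0]=\Pr\Big[\max_{l\le i}Z_l\le0\Big]\ge\Pr\Big[\sup_lZ_l\le0\Big]>0.$$

### B.1 The Lower Bound (Theorem 3.1)

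**The hard event.** Let $k=\lceil L\rceil$ and $m_0=(k+2)C$. For an integer $t\ge2$, let $\mathcal E_t$ be the following event. Times are measured from $t$, and jobs arriving after $t$ are numbered from $1$.

1. $B_{t-2}=0$, and no job arrives in $(-2,0]$.
2. Exactly $C-1$ jobs arrive in $(0,\frac1{4C}]$. Job $C$ arrives at $r_C=r_{C-1}+\delta$, where
$$\frac1C-\frac1{2Cm_0}\le\delta\le\frac1C-\frac1{4Cm_0}.$$
Exactly $C$ further jobs arrive in $(r_C,1]$.
3. For $i=1,\dots,k$, at least $iC$ jobs arrive in $(1,1+i]$, with equality for $i=k$.
4. Either no job arrives in $(k+1,k+5]$, or exactly one does and it arrives by time $k+2$.

Conditions 1 and 2 together have probability $\Omega(1/k)$. By Stirling's formula, exactly $kC$ jobs arrive in $(1,k+1]$ with probability $\Theta(k^{-1/2}e^{-c(\mu)k})$.

Given this total, some cyclic shift of the $k$ unit-interval counts satisfies condition 3: start just after a minimum of the centered partial sums. This is the cycle lemma argument [9]. By exchangeability, condition 3 has conditional probability at least $1/k$. So conditions 1–3 hold with probability $\Omega(k^{-5/2}e^{-c(\mu)k})$.

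On $\mathcal E_t$, there are $m\in\{m_0,m_0+1\}$ jobs in the pattern. They satisfy $r_C<1$, and $r_j\le\lfloor(j-1)/C\rfloor$ for $j>C$. Two schedules for these jobs are therefore feasible:

- the *early* schedule starts job $j$ at $r_{C-1}+\lfloor j/C\rfloor$;
- the *late* schedule starts job $j$ at $r_C+\lfloor(j-1)/C\rfloor$.

All earlier jobs have effective release time at most $-2$. The late schedule and (1) give
$$\lfloor(j-1)/C\rfloor<e_j<\lfloor(j-1)/C\rfloor+1.$$
The next arrival comes after time $k+5$. Hence the $m$ jobs form exactly one piece, and different values of $t$ give different pieces.

**The loss.** Suppose the first batch containing jobs of this piece contains $q$ of them. Then the sum of their start times is at least
$$f(q)=mr_q+\sum_{j=1}^m\lceil(j-q)/C\rceil.$$
For $2\le q\le C-1$,
$$f(q-1)-f(q)\ge\lfloor m/C\rfloor-\frac m{4C}\ge0.$$
So a schedule that starts job $1$ before $r_C$ has sum at least $f(C-1)$. Any other schedule has sum at least $f(C)$. The early and late schedules attain these two values, and
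$$f(C-1)-f(C)=\lfloor m/C\rfloor-m\delta.$$

Put $\alpha=k+2-m_0\delta$, so that $\alpha\in[\frac1{4C},\frac1{2C}]$. The difference equals $\alpha\ge\frac1{4C}$ when $m=m_0$. It equals $\alpha-\delta\le-\frac1{4C}$ when $m=m_0+1$.

Whether the scheduler starts job $1$ before $r_C$ depends only on its random bits and on arrivals up to time $k+1$. Whichever decision it makes, one alternative in condition 4 makes it lose at least $\frac1{4C}$ on this piece. That alternative has conditional probability at least $\min\{1,\mu\}e^{-4\mu}$. So for each $t$, the event $\mathcal E_t$ occurs together with a wrong decision with probability at least
$$p=\Omega\big(k^{-5/2}e^{-c(\mu)k}\big).$$

**Summing the losses.** With probability $1-o(1)$, the $n$-th arrival occurs after time $n/(2\mu)$. In that case $I_n$ contains all these pieces with $t+k+5\le n/(2\mu)$. The optimum is additive over pieces, and the loss on every piece is nonnegative. Therefore
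$$\liminf_{n\to\infty}\frac{\mathbb E[S(I_n)]-\mathbb E[\mathrm{Opt}(I_n)]}n\ge\frac p{8C\mu}.\qquad∎$$

### B.2 The Upper Bound (Theorem 3.2)

**The algorithm.** Let $D$ be the time between the first and last effective releases of a piece. At its first release, the scheduler can tell whether $D\le L-2$. If so, it schedules the piece optimally. Otherwise it uses a grid for that piece.

Either schedule finishes by the time the next piece begins. The grid loses at most $1$ per job, and by (1) the piece has at most $C(D+1)$ jobs.

The first job of a piece has $e_j=r_j$, and earlier pieces do not affect later effective release times. By the strong Markov property, the pieces of the infinite input are identically distributed. The instance $I_n$ meets at most $n$ of them, and truncating a piece cannot increase $D$. Hence
$$\Delta(L)\le C\,\mathbb E\big[(D+1)\,\mathbf 1\{D>L-2\}\big].$$
It suffices to prove that $\mathbb E e^{\kappa D}<\infty$.

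**The length of a piece.** Put the first job at time $0$ and serve it at once, so that $B_0=0$. Split the chain $B$ into independent excursions between successive visits to $0$. An excursion has length distributed as
$$\tau=\min\{i\ge1:Z_i\le0\},$$
which is finite almost surely.

The process $z^{Z_i}e^{\kappa i}$ is a nonnegative martingale of mean $1$. Since $Z_\tau\ge-C$, optional stopping and Fatou's lemma give
$$\mathbb E e^{\kappa\tau}\le z^C.$$

Group the excursions into consecutive pairs. Call a pair *empty* if it contains no arrivals. This has probability $e^{-2\mu}$, and an empty pair has length $2$.

Let $T$ be the time at which the first empty pair begins. Then $B_T=0$ and no job arrives in $(T,T+2]$, so $D\le T$. For a pair with lengths $\tau_1$ and $\tau_2$,
$$q:=\mathbb E\big[e^{\kappa(\tau_1+\tau_2)}\,\mathbf 1\{\text{the pair is not empty}\}\big]\le z^{2C}-e^{2\kappa-2\mu}=z^{2C}\big(1-e^{-2\mu z}\big)<1.$$
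Therefore $\mathbb E e^{\kappa D}\le\mathbb E e^{\kappa T}\le\sum_{i\ge0}q^i<\infty$. ∎
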